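\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\pd}{\partial}
\newcommand{\Treg}{T^{\mathrm{reg}}}
\newcommand{\Sh}{\Sigma_{\mathrm h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Separate regularity and the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nori proved that for a distribution with mild singularities at zero and at
infinity, the two-variable Poisson formula becomes an identity between smooth
functions once the terms indexed by zero are subtracted. We give a short proof.
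One side of the formula is visibly regular in the first variable, the other
side is visibly regular in the second, and a distribution with both properties
is smooth.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of M.~V.~Nori's paper on summation
\cite[Theorem 6.6]{N}, which appears below as Theorem \ref{main}. Its
homogeneous case \cite[Theorem 1.2]{N} is Theorem \ref{homog}. The two kinds of
sum that enter these statements are recalled in \S1.1 and \S1.2. The idea of
the proof and its relation to earlier work are explained in \S1.3.

\subsection{t-summability}
Let $a:\Z^k\to\C$. Following \cite{N}, we call $\sum a(n)$ \emph{t-summable}
if the convolution $c*a$ is absolutely summable for some finitely supported $c$
with $\sum c\neq0$. The \emph{t-sum} is the quotient $(\sum c*a)/\sum c$.
Another choice $c'$ gives the same number, as one sees by summing $c*c'*a$.

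We write
\[
\psi(x,y)=e^{2\pi i\,x\cdot y},\qquad D^*=\R^k\smallsetminus\Z^k,\qquad
D=D^*\cup\{0\}.
\]
Both $D^*$ and $D$ are open. For a function $f$ on $\R^k\smallsetminus\{0\}$,
put
\begin{equation}\label{F}
F_f(x,y)=\text{the t-sum of }\sum_{0\neq n\in\Z^k}f(x+n)\psi(n,y),
\qquad (x,y)\in D\times D^*,
\end{equation}
where the missing term $n=0$ is taken to be zero. By Lemma \ref{series}, this
t-sum exists for all the functions that we consider.

\subsection{h-summability}
Suppose that $f$ is smooth and \emph{homogeneous of type} $(-s,\epsilon)$,
where $s\in\C$ and $\epsilon=\pm1$. This means that $f(rx)=r^{-s}f(x)$ for
$r>0$, and $f(-x)=\epsilon f(x)$. Formula (\ref{F}) says nothing about
$\sum_{n\neq0}f(n)$, since $0\notin D^*$. Nori's h-summation gives that series
the following value, which we take as a definition. If $s\neq k$, choose an
integer $m>1$ with $m^{k-s}\neq1$, let
$\Lambda_m=\{0,\frac1m,\dots,\frac{m-1}m\}^k$, and put
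\begin{equation}\label{hsum}
\Sh f=(m^{k-s}-1)^{-1}\sum_{0\neq\lambda\in\Lambda_m}F_f(0,\lambda).
\end{equation}
If $(s,\epsilon)=(k,-1)$, put $\Sh f=0$.

\subsection{The Poisson formula}
Our Fourier transform is $\wh h(y)=\int h(x)\psi(x,y)\,dx$, and the classical
Poisson formula is $\sum h(n)=\sum\wh h(n)$ for $h$ in the Schwartz space
$\Sch$. Let $f$ be as in \S1.2, and assume that
\begin{equation}\label{excl}
(s,\epsilon)\neq(k+j,(-1)^j)\quad\text{and}\quad(s,\epsilon)\neq(-j,(-1)^j)
\qquad(j=0,1,2,\dots).
\end{equation}
Under the first of these conditions, exactly one distribution on $\R^k$ extends
$f$ and is homogeneous of the same type \cite[Theorems 3.2.3 and 3.2.4]{H}.
Off the origin, its Fourier transform is a smooth function $\wh f$ (see
Proposition \ref{fourier}), homogeneous of type $(-(k-s),\epsilon)$.
Since (\ref{excl}) is unchanged by $s\mapsto k-s$, it holds for $\wh f$ too.

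\begin{thm}[Nori]\label{homog}
Under these assumptions\footnote{The signs in (\ref{excl}) and in part (1) are
those of \cite[\S6]{N}. They are misprinted in \cite[\S1.3]{N}.} there is a
smooth function $F_f^{\mathrm{reg}}$ on $D\times D$ such that
\begin{enumerate}
\item $F_f^{\mathrm{reg}}(x,y)$ equals $F_f(x,y)-\psi(-x,y)\wh f(y)$ on
$D\times D^*$, and equals $\psi(-x,y)F_{\wh f}(y,-x)-f(x)$ on $D^*\times D$;
\item $F_f^{\mathrm{reg}}(0,0)=\Sh f$, whichever $m$ is used in (\ref{hsum});
\item $\Sh f=\Sh\wh f$.
\end{enumerate}
\end{thm}

The difficulty, here and in Theorem \ref{main}, is smoothness at $(0,0)$, where
neither expression in (1) is defined. Nori overcomes it with a structure
theorem. He writes each distribution of his class as the sum of a compactly
supported distribution, a Schwartz function, and the inverse Fourier transform
of a compactly supported distribution \cite[Propositions 6.2 and 6.4]{N}.
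He then examines the nine terms that these three pieces contribute
\cite[Proposition 5.11]{N}. We know of no other proof in this generality.
For the kernels $|x|^{-s}$ and $x^\alpha|x|^{-s}$, Buchheit, Busse and
Gutendorf \cite{BBG} and Buchheit and Busse \cite{BB} obtain finer, holomorphic,
results. They too split the kernel, following Riemann, Ewald and Crandall.

We work with the undivided series. Read as a distribution, the first expression
in (1) can be differentiated in $x$ any number of times while its order stays
bounded, because differentiation does not make the coefficients $f(x+n)$ grow
faster. The second expression has the same property in $y$. The Poisson formula
says that they are one distribution, and this forces it to be smooth. The
structure theorem and the nine terms are thus avoided. The remaining analysis,
namely the Fourier invariance of Nori's class, takes one estimate on the unit
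sphere.

The ingredients have earlier sources. The operator $T$ of \S2 is the Weil--Zak
transform \cite{W}, which Janssen \cite{J} studied on tempered distributions.
Lemma \ref{separate} is a form of the classical principle that regularity in
complementary directions implies joint regularity; see \cite{RT}. Reading the
regularity of a Zak transform in one variable from a function, and in the other
from its Fourier transform, is a familiar step in proofs of Balian--Low
theorems; see for instance \cite{G}. Our contribution is to apply that step
after the two singular terms have been subtracted. The proof of Proposition
\ref{fourier} adapts the usual estimate for the kernel of a symbol
\cite[Chapter VI, \S4]{S}. The finite differences in Lemma \ref{series}(2), and
the sum over torsion points in \S3.3, are Nori's.

\subsection{}
Section 2 contains two facts about arbitrary distributions. Section 3 applies
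them to mild singularities, proves Theorem \ref{main}, and deduces Theorem
\ref{homog}. The proof of Theorem \ref{main} assumes only the classical Poisson
formula and the basic properties of the Fourier transform on $\Sch$ and on its
dual $\Sch'$. The pairing $\langle\,,\rangle$ of distributions with test
functions is bilinear.

\section{The Poisson formula for tempered distributions}

\subsection{The operators $T$ and $\Treg$}

\begin{prop}\label{poisson}
For $u\in\Sch'(\R^k)$, the series
\[
Tu(x,y)=\sum_{n\in\Z^k}u(x+n)\psi(n,y)
\]
converges in $\Sch'(\R^{2k})$. The map $u\mapsto Tu$ is weakly continuous, and
\begin{equation}\label{PF}
Tu(x,y)=\psi(-x,y)\,T\wh u(y,-x).
\end{equation}
\end{prop}

\begin{proof}
For $\phi\in\Sch(\R^{2k})$, put $\Phi(x,t)=\int\phi(x-t,y)\psi(t,y)\,dy$.
The map $\phi\mapsto\Phi$ is a partial Fourier transform followed by a linear
change of variables, so it is continuous on $\Sch(\R^{2k})$. Hence
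$\sum_n\Phi(\cdot,n)$ converges absolutely in every seminorm of $\Sch(\R^k)$,
and its sum depends continuously on $\phi$. The $n$th term of $Tu$ takes the
value $\langle u,\Phi(\cdot,n)\rangle$ on $\phi$. Therefore
\[
\langle Tu,\phi\rangle=\Big\langle u,\sum_n\Phi(\cdot,n)\Big\rangle,
\]
which proves convergence and weak continuity.

If $u\in\Sch$, then (\ref{PF}) is the classical Poisson formula for
$t\mapsto u(x+t)\psi(t,y)$. The general case follows because $\Sch$ is weakly
dense in $\Sch'$.
\end{proof}

Subtracting the term $n=0$ of each side of (\ref{PF}), we define
\begin{equation}\label{reg}
\Treg u(x,y)=Tu(x,y)-u(x)-\psi(-x,y)\wh u(y).
\end{equation}
Since $\wh{\wh u}(-x)=u(x)$, the symmetry (\ref{PF}) survives:
\begin{equation}\label{sym}
\Treg u(x,y)=\psi(-x,y)\,\Treg\wh u(y,-x).
\end{equation}

\begin{rem}\label{same}
These are the operators of \cite{N}. That paper works with a lattice in a real
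vector space, and a basis of the lattice together with the dual basis reduces
its setting to ours. It defines $T_Bu$ as the distribution $W$ for which
\begin{gather*}
W(x+n,y+n')=\psi(-n,y)W(x,y)\qquad(n,n'\in\Z^k),\\
\int_{\R^{2k}/\Z^{2k}}W\,\overline{Th}=\langle u,\bar h\rangle\qquad(h\in\Sch).
\end{gather*}
The integral of a periodic distribution is its value on any test function whose
lattice translates add up to $1$. Both conditions hold for $W=Tu$ when
$u\in\Sch$, the second by Parseval's identity in $y$. By weak continuity they
hold for every $u$, so $Tu=T_Bu$. When $u$ and $\wh u$ are smooth off the
origin, (\ref{reg}) is \cite[Definition 5.10]{N}.
\end{rem}

\subsection{Regularity in each variable}
Let $W$ be a distribution on an open set $\Omega\subset\R^k\times\R^k$. Recall
that $W$ has \emph{order at most $M$} if, for each compact $K\subset\Omega$,
one has $|\langle W,\phi\rangle|\leq C_K\|\phi\|_{C^M}$ for all test functions
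$\phi$ supported in $K$.

\begin{dfn}
$W$ is \emph{tame in $x$} if there is a single $M$ such that all the
derivatives $\pd_x^\alpha W$ have order at most $M$. Tameness in $y$ is defined
in the same way.
\end{dfn}

The constants $C_K$ may depend on $\alpha$. Tameness in either variable is
preserved by addition and, by Leibniz's rule, by multiplication by smooth
functions. A tempered distribution depending on $y$ alone is tame in $x$: it
has finite order, and its $x$-derivatives vanish.

\begin{lem}\label{separate}
If $W$ is tame in $x$ and tame in $y$, then $W$ is smooth.
\end{lem}

\begin{proof}
After multiplying by a test function, we may assume that $W$ has compact
support. Take an $M$ that serves for both variables. The Fourier transform of a
compactly supported distribution of order at most $M$ is
$O((1+|\xi|+|\eta|)^M)$. Apply this to $(\Delta_x^N+\Delta_y^N)W$, where
$\Delta$ is the Laplacian. For every $N$ we get
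\[
(|\xi|^{2N}+|\eta|^{2N})\,|\wh W(\xi,\eta)|\leq C_N(1+|\xi|+|\eta|)^M.
\]
Thus $\wh W$ decreases rapidly, and $W$ is smooth.
\end{proof}

\section{Mild singularities}

\subsection{The space $\HH$}
For $r>0$, put $w(r)=r+r^{-1}$.

\begin{dfn}
$\HH$ is the space of distributions $u$ on $\R^k$ that are smooth off the
origin and satisfy, for some $p\geq0$ and all multi-indices $\alpha$,
\begin{equation}\label{H}
|\pd^\alpha u(x)|\leq C_\alpha\,|x|^{-|\alpha|}\,w(|x|)^p\qquad(x\neq0).
\end{equation}
\end{dfn}

This is the space $\HH(X)$ of \cite[Definition 6.1]{N}. The two exponents used
there, at $0$ and at $\infty$, are absorbed into one $p$, and the powers
$\pd_v^m$ of directional derivatives used there have the same span as the
$\pd^\alpha$ with $|\alpha|=m$. Every $u\in\HH$ is tempered. We keep the letter
$u$ for the smooth function that it defines off the origin.

\begin{prop}\label{fourier}
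If $u\in\HH$, then $\wh u\in\HH$.
\end{prop}

\begin{proof}
We estimate the Fourier transforms of the dilates $u_r(x)=u(rx)$ on the unit
sphere. Since $u$ is tempered, there is an $L$ with
\[
|\langle u,\phi\rangle|\leq C\|\phi\|_L,\qquad\text{where }
\|\phi\|_L=\max_{|\alpha|,|\gamma|\leq L}\ \sup_x|x^\gamma\pd^\alpha\phi(x)|.
\]
Increase $p$ so that $p\geq L+k$. We have
$\|\phi(\cdot/r)\|_L\leq w(r)^L\|\phi\|_L$, and $w(r|x|)\leq w(r)|x|$ when
$|x|\geq1$. Hence, with constants independent of $r$,
\begin{equation}\label{dilates}
\begin{aligned}
|\langle u_r,\phi\rangle|&\leq C\,w(r)^p\|\phi\|_L&&(\phi\in\Sch),\\
|\pd^\alpha u_r(x)|&\leq C_\alpha\,w(r)^p|x|^{p-|\alpha|}&&(|x|\geq1).
\end{aligned}
\end{equation}

Fix a test function $\chi$ equal to $1$ on the unit ball, a multi-index
$\beta$, and an integer $N$ with $2N>p+|\beta|+k$. The Fourier transform turns
$\Delta$ into multiplication by $-4\pi^2|y|^2$. So, as distributions on
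$y\neq0$,
\begin{multline*}
(2\pi i)^{-|\beta|}\pd^\beta\wh{u_r}(y)
=\big\langle u_r,\,x^\beta\chi\,\psi(\cdot,y)\big\rangle\\
+(-4\pi^2|y|^2)^{-N}\int\Delta^N\big(x^\beta(1-\chi)u_r\big)(x)\,\psi(x,y)\,dx.
\end{multline*}
The integrand vanishes for $|x|\leq1$, and by (\ref{dilates}) it is
$O(w(r)^p|x|^{p+|\beta|-2N})$ elsewhere. The integral therefore converges, and
both terms on the right are continuous in $y\neq0$. As $\beta$ is arbitrary,
$\wh u$ is smooth off the origin.

By (\ref{dilates}), both terms are also $O(w(r)^p)$ uniformly on the unit
sphere. Since $\wh{u_r}(y)=r^{-k}\wh u(y/r)$, this says that
\[
|(\pd^\beta\wh u)(\theta/r)|\leq C'_\beta\,r^{k+|\beta|}w(r)^p
\qquad(|\theta|=1,\ r>0).
\]
Hence $\wh u$ satisfies (\ref{H}) with $p+k$ in place of $p$.
\end{proof}

\subsection{$T$ and $\Treg$ on $\HH$}

\begin{lem}\label{series}
Let $u\in\HH$, and consider the distribution
\[
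S(x,y)=Tu(x,y)-u(x)=\sum_{n\neq0}u(x+n)\psi(n,y).
\]
\begin{enumerate}
\item $S$ is tame in $x$ on $D\times\R^k$.
\item On $D\times D^*$, the t-sum $F_u$ exists, is continuous, and equals $S$.
Likewise, for each fixed $x\in D$, the series is a distribution in $y$ that
equals $F_u(x,\cdot)$ on $D^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subset D$ be compact. For $x\in K$ and $0\neq n\in\Z^k$, the ratio
$|x+n|/|n|$ lies between two positive constants. So (\ref{H}) gives
\begin{equation}\label{coeff}
|\pd^\alpha u(x+n)|\leq C_{\alpha,K}\,|n|^{p-|\alpha|}
\qquad(x\in K,\ n\neq0).
\end{equation}
Fix an integer $M>p+k$.

(1) Let $\phi$ be a test function supported in $K\times K'$, with $K'$ compact.
Integration by parts gives
$|\int\phi(x,y)\psi(n,y)\,dy|\leq C_{K'}|n|^{-M}\|\phi\|_{C^M}$.
Differentiating $S$ term by term, we obtain from (\ref{coeff})
\[
|\langle\pd_x^\alpha S,\phi\rangle|
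\leq C_{\alpha,K,K'}\,\|\phi\|_{C^M}\sum_{n\neq0}|n|^{p-M}.
\]
The last sum is finite, so $\pd_x^\alpha S$ has order at most $M$ for every
$\alpha$.

(2) Put $a_x(n)=u(x+n)$ for $n\neq0$, and $a_x(0)=0$. Let $e_j$ be the $j$th
basis vector, and write $z_j=\psi(e_j,y)$ and $\nabla_ja(n)=a(n)-a(n-e_j)$.
Shifting the index of summation gives
\begin{equation}\label{diff}
(1-z_j)^M\,S(x,y)=\sum_{n\in\Z^k}\nabla_j^Ma_x(n)\,\psi(n,y).
\end{equation}
This is an identity of distributions on $D\times\R^k$, and also of
distributions in $y$ for fixed $x\in D$. For large $|n|$, uniformly in
$x\in K$,
\[
\nabla_j^Ma_x(n)=\int_{[0,1]^M}\pd_j^Mu\big(x+n-(t_1+\dots+t_M)e_j\big)\,dt
=O(|n|^{p-M}).
\]
So the right side of (\ref{diff}) converges absolutely and locally uniformly,
and is continuous. Its terms are those of $c*(a_x\psi(\cdot,y))$, where $c$ is
the $M$th convolution power of $\delta_0-z_j\delta_{e_j}$, and
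$\sum c=(1-z_j)^M$. Wherever $z_j\neq1$, the t-sum therefore exists and is the
right side of (\ref{diff}) divided by $(1-z_j)^M$. The open sets
$\{z_j\neq1\}$, $1\leq j\leq k$, cover $D^*$, and (2) follows.
\end{proof}

\begin{thm}[Nori]\label{main}
Let $u\in\HH$. Then
\begin{enumerate}
\item $u$ and $\wh u$ are smooth off the origin, so that the distribution
$T_B^{reg}u$ of \cite{N} is defined and equals $\Treg u$;
\item $\Treg u$ is smooth on $D\times D$;
\item the t-sums $F_u$ and $F_{\wh u}$ exist on $D\times D^*$, and
\begin{align*}
\Treg u(x,y)&=F_u(x,y)-\psi(-x,y)\wh u(y)
&&\text{on }D\times D^*,\tag{a}\\
\Treg u(x,y)&=\psi(-x,y)F_{\wh u}(y,-x)-u(x)
&&\text{on }D^*\times D.\tag{b}
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{fourier}, $\wh u\in\HH$. With Remark \ref{same}, this
gives (1).

By Lemma \ref{series}(1), the distribution $\Treg u=S-\psi(-x,y)\wh u(y)$ is
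tame in $x$ on $D\times\R^k$. The same holds for $\Treg\wh u$, and so
(\ref{sym}) shows that $\Treg u$ is tame in $y$ on $\R^k\times D$. Now (2)
follows from Lemma \ref{separate}.

Lemma \ref{series}(2) gives the existence of the t-sums, and gives (a) as an
equality of distributions. Both sides are continuous, so (a) holds at every
point. Formula (b) is formula (a) for $\wh u$, inserted in (\ref{sym}).
\end{proof}

\begin{rem}
The proof of (2) used only the bound $C_{\alpha,K}|n|^p$ in (\ref{coeff}).
It therefore shows the following, for any $u\in\Sch'$ and any open sets
$U,U'\subset\R^k$. Suppose that for all $n\neq0$ the distributions $u(\cdot+n)$
and $\wh u(\cdot+n)$ are smooth on $U$ and $U'$ respectively, and that their
derivatives obey this bound on compact subsets. Then $\Treg u$ is smooth on
$U\times U'$. The singular supports of $u$ and $\wh u$ need not be compact.
\end{rem}

\subsection{Proof of Theorem \ref{homog}}
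Let $u$ be the homogeneous extension of $f$. Each $\pd^\alpha f$ is homogeneous
of degree $-s-|\alpha|$, so $u\in\HH$. Take $F_f^{\mathrm{reg}}$ to be the
restriction of $\Treg u$ to $D\times D$. Its smoothness and part (1) are given
by Theorem \ref{main}.

For part (2), put $R(y)=\Treg u(0,y)$, and let $G$ be the periodic distribution
$\sum_{n\neq0}f(n)\psi(n,y)$. The function $R$ is smooth on $D$. By Lemma
\ref{series}(2) and part (1),
\[
G=F_f(0,\cdot)=R+\wh f\qquad\text{on }D^*.
\]
The sum $\sum_{\lambda\in\Lambda_m}\psi(n,\lambda)$ is $m^k$ if $n\in m\Z^k$,
and is zero otherwise. Since $f(mn)=m^{-s}f(n)$, it follows that
\[
\sum_{\lambda\in\Lambda_m}G(y+\lambda)=m^{k-s}G(my).
\]
For $0<|y|<1/m$, all the arguments in this identity lie in $D^*$. Substitute
$R+\wh f$ for $G$ at $y$ and at $my$. The terms in $\wh f$ cancel, because
$\wh f(y)=m^{k-s}\wh f(my)$, and there remains
\[
R(y)+\sum_{0\neq\lambda\in\Lambda_m}F_f(0,y+\lambda)=m^{k-s}R(my).
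\]
Letting $y\to0$ and comparing with (\ref{hsum}), we get $R(0)=\Sh f$ when
$s\neq k$. If $s=k$, then $\epsilon=-1$ by (\ref{excl}). In that case $G$ and
$\wh f$ are odd, so $R$ is odd and $R(0)=0=\Sh f$.

Finally, $\wh u$ is the homogeneous extension of $\wh f$. Part (2) for $f$ and
for $\wh f$, together with (\ref{sym}), gives
\[
\Sh f=\Treg u(0,0)=\Treg\wh u(0,0)=\Sh\wh f,
\]
which is part (3). \qed

\end{document}
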